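\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{low}}
\newcommand{\hi}{\mathrm{high}}

\begin{document}
\title[Strongly damped waves with derivative nonlinearity]{The critical exponent and temporal decay estimates for the strongly damped wave equation with the nonlinearity $|u_t|^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_{tt}-\Delta u-\Delta u_t=|u_t|^p$ on $\R^n$, $n\ge2$. We prove that all small, rapidly decaying data give global solutions if and only if $p\ge1+\frac2n$. No symmetry is needed for $n=2,3,4$; for $n\ge5$ the result concerns radial data. The threshold is thus the Fujita exponent but, in contrast with the heat equation, it belongs to the range of existence. For $n\ge3$ and $p$ at or slightly above the threshold we also find the optimal power of decay, which differs from that of the linear equation.
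\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}-\Delta u-\Delta u_t=|u_t|^p&\text{in }(0,\infty)\times\R^n,\\
(u,u_t)(0,\cdot)=(u_0,u_1)&\text{in }\R^n,
\end{cases}
\end{equation}
where $n\ge2$, $p>1$, and $u_0,u_1$ are real Schwartz functions. The strong damping $-\Delta u_t$ models viscosity in acoustic and viscoelastic media. We ask for which $p$ small solutions exist globally, and how fast they decay near that threshold.

Let $K(t)u_1$ be the solution of the linear equation with data $(0,u_1)$, and put $E=\partial_tK$. In terms of $v=u_t$, the problem becomes
\begin{equation}\label{int}
v=E(t)u_1+K(t)\Delta u_0+\D|v|^p,\qquad \D F(t):=\int_0^tE(t-s)F(s)\,ds.
\end{equation}
A solution on $[0,T_*)$ means a solution $v$ of \eqref{int} that is bounded on $[0,T]\times\R^n$ for each $T<T_*$, together with $u=u_0+\int_0^tv\,ds$. For bounded $t$ the kernel of $E(t)$ has $L^1$ norm $O(t^{-1/2})$; see Lemma~\ref{kernel}. Picard iteration therefore gives a unique maximal solution, and $u_t$ is unbounded if its lifespan $T_*$ is finite. Radial data give radial solutions. Iterating in $L^2\cap L^\infty$ shows that $u$ is an energy solution: $u\in C_tH^1$ and $u_t\in C_tL^2\cap L^2_tH^1$ locally in time.

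We recall what is known for related equations. Deleting $\Delta u$ from \eqref{eq} leaves the heat equation $v_t-\Delta v=|v|^p$. Its critical exponent is $1+\frac2n$ by Fujita~\cite{Fuj}, and positive solutions blow up at that exponent \cite{Hay,Wei}. Deleting $\Delta u_t$ leaves the equation of the Glassey conjecture. There blow-up occurs for $p\le1+\frac2{n-1}$ (see Zhou~\cite{Zho} and its references). Global existence above this value was proved by Hidano and Tsutaya~\cite{HT} and Tzvetkov~\cite{Tzv} for $n=2,3$, and by Hidano, Wang and Yokoyama~\cite{HWY} for radial data in higher dimensions.

For the damping $(-\Delta)^\theta u_t$ with $\theta\le\frac12$, D'Abbicco and Ebert~\cite{DE17} obtained the critical exponent $1+\frac{2\theta}n$. When $\theta>\frac12$, oscillations persist in the linear solution. The test function method then gives blow-up for $p\le1+\frac1n$; see \cite{DE17} and Dao and Fino~\cite{DF}. In \cite{DE20} the analogous bound is shown to be sharp when $-\Delta u$ is replaced by $(-\Delta)^\sigma u$ with $\sigma\ge n+2$, and it is pointed out that the method does not apply to waves. On the existence side, arguments based on $(L^1\cap L^2)$--$L^2$ estimates such as those of \cite{DR} require both $p\ge2$ and $p>1+\frac2n$. The nonlinearity $|u|^p$ is better understood: see the recent preprint \cite{Rad} and the work cited there. We know of no earlier determination of the threshold for \eqref{eq} in any dimension $n\ge2$.

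Our first result is the following. We write $r=|x|$ and $\jb{a}=(1+|a|^2)^{1/2}$.

\begin{theorem}\label{thm1}
Let $n\ge2$, $p\ge1+\frac2n$ and $m\ge0$. There are $N=N(n)$ and $\varepsilon_0,C>0$ with the following property. Suppose that
\[
\varepsilon:=\|\jb x^Nu_0\|_{H^N}+\|\jb x^Nu_1\|_{H^N}\le\varepsilon_0,
\]
and, if $n\ge5$, that the data are radial. Then $T_*=\infty$ and
\[
|u_t(t,x)|\le C\varepsilon\,\jb r^{-\frac{n-1}2}\jb{t+r}^{-\frac12}\bigl(\log(e+t+r)\bigr)^{-m}.
\]
\end{theorem}

\begin{remark}
The starting point is taken from Yoshizawa's study \cite{Yos} of the viscous $\beta$-plane equations. On each dyadic frequency block one multiplies the dispersive decay by the dissipative factor, and one uses the resulting decay, which is faster than that of the heat flow, in the nonlinear problem. Here the rate is $t^{-\frac n2-\frac{n-1}4}$; for the linear equation such bounds go back to \cite{HZ,Shi}. We use the gain $t^{-\frac{n-1}4}$ for the part of the source emitted before time $\sqrt t$. For the later part we prove estimates that lose only a fixed power of $\log t$. Since $\log\sqrt t$ and $\log t$ are comparable, a large logarithmic weight absorbs this loss, even at $p=1+\frac2n$.
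\end{remark}

\begin{remark}
Symmetry is assumed for $n\ge5$ because $|v|^{1+2/n}$ is then too rough to propagate the more than $\frac{n-1}2$ angular derivatives that our proof needs. We do not settle global existence for nonradial data in those dimensions.
\end{remark}

We turn to blow-up. The next theorem extends the range $p\le1+\frac1n$ of \cite{DE17,DF} and shows that the condition on $p$ in Theorem~\ref{thm1} is necessary in every dimension. The data may be arbitrarily small.

\begin{theorem}\label{thm2}
Let $n\ge2$ and $1<p<1+\frac2n$. Let $u_0,u_1\in C_c^\infty(\R^n)$ satisfy $\int u_1\,dx>0$, and, if $n\ge4$, let them be radial. Then $T_*<\infty$.
\end{theorem}

Our last result concerns decay. In \cite{Yos} the nonlinear solution keeps the linear rate. For \eqref{eq} this fails near the threshold, which explains why propagating the linear decay cannot prove Theorem~\ref{thm1} for $n\ge3$.

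\begin{theorem}\label{thm3}
Let $n\ge3$ and $1+\frac2n\le p<\min\{\frac{4n+2}{3n-1},\frac{n+1}{n-1}\}$, and set
\[
b=\frac{n(p-1)-2}{2-p}\in\Bigl[0,\frac{n-1}2\Bigr).
\]
If $\varepsilon_0$ is small enough, the solution of Theorem~\ref{thm1} satisfies
\begin{equation}\label{decay}
|u_t(t,x)|\le C\varepsilon\,\jb r^{-\frac{n-1}2}\jb{t+r}^{-\frac{1+b}2}.
\end{equation}
If the data also satisfy the hypotheses imposed on them in Theorem~\ref{thm2}, then \eqref{decay} is false with any larger number in place of $b$, whatever the constant $C$.
\end{theorem}

Near the light cone, $b=0$ corresponds to the rate of the heat equation and $b=\frac{n-1}2$ to the rate of the linearization of \eqref{eq}.

\section{Preliminaries}

We write $\partial=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$, and
\[
\tau_\pm=\jb{t\pm r},\qquad \ell=\log(e+t+r),\qquad [f](r)=\|f(r\,\cdot)\|_{L^2(\mathbb S^{n-1})}.
\]
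For functions on $(0,\infty)\times\R^n$ we use the norms
\begin{gather*}
\|v\|_X=\|\tau_-^{1/2}\jb r^{-1/2}v\|_{L^2},\qquad
\|F\|_Y=\|\tau_-^{1/2}\jb r^{1/2}F\|_{L^2},\\
\|v\|_Z=\operatorname*{ess\,sup}_{t,r}\ \jb r^{\frac{n-1}2}\tau_+^{1/2}[v(t)](r),\qquad
\|v\|_{X\cap Z}=\|v\|_X+\|v\|_Z .
\end{gather*}
Given $T\ge2$, the notation $A\lessapprox B$ means $A\le C(\log 2T)^CB$ with $C$ depending only on $n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\|F\|_{L^1(t+r\le R)}\lesssim R^{\frac{n-1}2}(\log 2R)^{\frac12}\|F\|_Y\qquad(R\ge1).
\end{equation}

The symbol of $E(t)$ is $(z_+e^{z_+t}-z_-e^{z_-t})/(z_+-z_-)$, where $z_\pm$ are the roots of $z^2+|\xi|^2z+|\xi|^2$. It is an entire function of $\xi$. Take a smooth radial dyadic partition of unity $\sum_\lambda\varphi(\xi/\lambda)=1$ with $\varphi$ supported in $\frac12\le|\xi|\le2$. Set
\[
E_\lambda=\varphi(D/\lambda)E,\qquad E_\lo=\sum_{\lambda\le1/2}E_\lambda,\qquad E_\hi=E-E_\lo .
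\]
We identify these operators with their kernels, and define $\D_\lambda,\D_\lo,\D_\hi$ accordingly. For $|\xi|\le1$ we have $z_\pm=-\frac12|\xi|^2\pm i|\xi|(1-|\xi|^2/4)^{1/2}$. Hence, for $\lambda\le\frac12$ and $t\ge-\lambda^{-2}$,
\begin{equation}\label{symbol}
\widehat E_\lambda=\sum_\pm e^{\pm it|\xi|}a_\pm(t,\xi),\qquad
|\partial_t^j\partial_\xi^\alpha a_\pm|\lesssim\lambda^{2j-|\alpha|}e^{-c\lambda^2t},
\end{equation}
with $a_\pm$ radial and supported in $\lambda/2\le|\xi|\le2\lambda$.

\begin{lemma}\label{kernel}
Let $\Sigma=|t-r|+\tau_+^{1/2}$. For $t>0$ and every $k\ge0$,
\[
|E_\lo(t,x)|\lesssim\tau_+^{-\frac{n-1}2}\Sigma^{-\frac{n+1}2},\qquad
\int\jb x^k|E_\hi(t,x)|\,dx\lesssim t^{-\frac12}e^{-ct}.
\]
\end{lemma}

\begin{proof}
The Fourier transform of surface measure on the sphere equals $\sum_\pm e^{\pm ir}b_\pm(r)$, with $|b_\pm^{(j)}|\lesssim r^{-j}\jb r^{-(n-1)/2}$. Use polar coordinates and \eqref{symbol}, and integrate by parts in $|\xi|$. Since $\lambda\tau_+\lesssim\jb{\lambda r}\jb{\lambda(t-r)}$, we get
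\[
|E_\lambda|\lesssim\lambda^n\jb{\lambda r}^{-\frac{n-1}2}\jb{\lambda(t-r)}^{-2n}e^{-c\lambda^2t}
\lesssim\tau_+^{-\frac{n-1}2}\lambda^{\frac{n+1}2}\jb{\lambda\Sigma}^{-n}.
\]
Summing over $\lambda$ gives the first bound.

On $\frac12\le|\xi|\le3$, the symbol $\widehat E$ and its derivatives decay exponentially in $t$. On $|\xi|\ge3$, the root $z_+\le-1$ is a symbol of order $0$, the root $z_-\le-|\xi|^2/2$ has order $2$, and $(z_+-z_-)^{-1}$ has order $-2$. Thus
\[
|\partial_\xi^\alpha\widehat E_\hi|\lesssim\jb\xi^{-|\alpha|}\bigl(\jb\xi^{-2}e^{-ct}+e^{-ct\jb\xi^2}\bigr)\lesssim t^{-\frac12}e^{-c't}\jb\xi^{-1-|\alpha|}.
\]
The kernel of a symbol of order $-1$ is integrable and rapidly decreasing, which gives the second bound.
\end{proof}

\begin{lemma}\label{trace}
For $t\ge0$ and $r>0$,
\[
\jb r^{\frac{n-1}2}[E_\lo(t)g](r)\lesssim\jb t^{-\frac12}\int_0^\infty\rho^{\frac{n-1}2}[g](\rho)\,d\rho .
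\]
\end{lemma}

\begin{proof}
Integrating $\partial_\rho[f]^2$ over $(r,\infty)$ gives
\begin{equation}\label{strauss}
r^{n-1}[f](r)^2\le2\|f\|_{L^2}\|\nabla f\|_{L^2}.
\end{equation}
If $\widehat f$ is supported in $|\xi|\le2\lambda\le1$, then \eqref{strauss} and Bernstein's inequality give $\jb r^{\frac{n-1}2}[f]\lesssim\lambda^{1/2}\|f\|_{L^2}$. This bound and its dual prove the lemma for $E_\lambda$, with the factor $\lambda e^{-c\lambda^2t}$. The sum of these factors is $O(\jb t^{-1/2})$.
\end{proof}

We next consider the undamped equation. In the following two statements, $F\in L^2$ is supported in $\{t\ge0,\ t+r\le T\}$, and $U$ solves $\Box U=F$ with $U=0$ for $t<0$. The first is the classical local energy estimate; see \cite{AH,KSS}. It was combined with trace estimates for the Glassey conjecture in \cite{HWY}. Appendix~\ref{appA} contains a proof valid for all $n\ge2$.

\begin{lemma}\label{LE}
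We have $\|\partial U\|_{L^\infty_tL^2_x}+\|\jb r^{-1/2}\partial U\|_{L^2(t\le T)}\lessapprox\|\jb r^{1/2}F\|_{L^2}$.
\end{lemma}

The weight $\tau_-^{1/2}$ can be inserted on both sides of the space-time bound. To prove this we use hyperbolic coordinates, as Tataru~\cite{Tat} did for Strichartz estimates.

\begin{proposition}\label{wave}
We have $\|1_{\{t\le T\}}\partial U\|_X\lessapprox\|F\|_Y$.
\end{proposition}

\begin{proof}
We may replace $T$ by a fixed multiple whenever needed. Put
\[
\mathcal N(U)=\|(\tau_-/\tau_+)^{1/2}\partial U\|_{L^2(t\le T)}+\|\tau_+^{-1}U\|_{L^2(t\le T)}.
\]

\emph{Step 1: $\mathcal N(U)\lessapprox\|(\tau_-\tau_+)^{1/2}F\|_{L^2}$.}
After splitting $F$ into $O(\log T)$ pieces, we may assume one of two things. Either $F$ is supported in $r-t\le2$, and we set $h=4$; or it is supported in $h/4\le r-t\le h/2$ for some $8\le h\le4T$. Let $q=((t+h)^2-r^2)^{1/2}$. On the support of $F$ we have $q^2\lesssim\tau_-\tau_+$. On the support of $U$, finite speed of propagation gives $r\le t+h/2$ and $t+h\lesssim\tau_+$. There we consequently have
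\begin{equation}\label{qq}
2\le q\lesssim\tau_+,\qquad \frac q{t+h}\gtrsim(\tau_-/\tau_+)^{1/2}.
\end{equation}

Write $(t+h,x)=e^sy$ with $y$ in the unit hyperboloid $\mathbb H^n$, so that $q=e^s$ and $dt\,dx=q^{n+1}ds\,dy$. The function $W=q^{\frac{n-1}2}U$ vanishes for $s\le0$, has compact support in $y$ for bounded $s$, and solves
\[
W_{ss}+HW=G:=q^{\frac{n+3}2}F,\qquad H=-\Delta_{\mathbb H^n}-\tfrac{(n-1)^2}4\ge0.
\]
The energy inequality bounds $W_s$ and $H^{1/2}W$ in $L^2(\mathbb H^n)$ by $\int_0^s\|G\|_{L^2(\mathbb H^n)}$. One more integration bounds $W$, and hence $\nabla_yW$. Thus, on $0\le s\le\log5T$,
\[
\|(W,W_s,\nabla_yW)\|_{L^2(ds\,dy)}\lessapprox\|G\|_{L^2(ds\,dy)}=\|qF\|_{L^2(dt\,dx)}.
\]
The Lorentz boost taking $(1,0)$ to $y$ has norm at most $2(t+h)/q$. Therefore
\[
\frac q{t+h}|\partial U|+\frac{|U|}q\lesssim q^{-\frac{n+1}2}|(W,W_s,\nabla_yW)|.
\]
Together with \eqref{qq}, this proves Step 1.

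\emph{Step 2: $\mathcal N(U)\lessapprox\|F\|_Y$.}
On $r\ge t/2$ we have $\jb r\approx\tau_+$, and Step 1 applies. So we may assume that $F$ is supported in $\{r\le t/2,\ R\le\tau_+\le2R\}$ for some dyadic $R\ge1$. There $\tau_-\approx R$. By Lemma~\ref{LE},
\[
\|\partial U(t)\|_{L^2}+R^{-1}\|U(t)\|_{L^2}\lessapprox R^{-1/2}\|F\|_Y\qquad(t\le4R).
\]
For these times $U$ is supported where $\tau_+\approx R$. Let $\chi$ be a smooth function of $t/R$ that vanishes for $t\le2R$ and equals $1$ for $t\ge4R$. The last display controls $\mathcal N((1-\chi)U)$. It also controls $R\|\Box(\chi U)\|_{L^2}$, because $\Box(\chi U)=2\chi_tU_t+\chi_{tt}U$. Now apply Step 1 to $\chi U$.

\emph{Step 3.}
Step 2 gives the desired bound on $\{r\ge t/2\}\cup\{t\le1\}$. Consider $\{R\le t\le2R,\ r\le t/2\}$ for dyadic $1\le R\le T$. Take a cutoff $\zeta$ at scale $R$, equal to $1$ on this set and supported in $\{R/2\le t\le4R,\ r\le3t/4\}$, where $\tau_\pm\approx R$. On that support, $|\Box(\zeta U)|\lesssim|F|+R^{-1}|\partial U|+R^{-2}|U|$. By Lemma~\ref{LE},
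\[
R^{1/2}\|\jb r^{-1/2}\partial(\zeta U)\|_{L^2}\lessapprox\|F\|_Y+\mathcal N(U).
\]
Use Step 2 and sum over $R$.
\end{proof}

To pass to the damped equation we need to average in space.

\begin{lemma}\label{avg}
Fix $t\ge0$ and let $w=\tau_-/\jb r$. For $T^{-1}\le\lambda\le1$, convolution with $\lambda^n\jb{\lambda x}^{-n-1}$ has norm $\lessapprox1$ on $L^2(w\,dx)$, uniformly in $t$.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $h\ge1$. Write $f_B$ for the mean of $f$ over $B$, and put $P=\sup_B\tau_-$ and $Q=\sup_B\jb r$. Since $n\ge2$, we have $(\jb r^{-1})_B\lesssim Q^{-1}$. We also have $(\tau_-^{-1})_B\lesssim P^{-1}\log2h$. This is clear if $P\ge4h$; otherwise it follows because each sphere $r=\mathrm{const}$ meets $B$ in area $O(h^{n-1})$. Hence $w_B(w^{-1})_B\lesssim\log2h$.

By the inequality $|f_B|^2\le(|f|^2w)_B(w^{-1})_B$ and Fubini's theorem, averaging over balls of radius $h$ has norm $O((\log2h)^{1/2})$ on $L^2(w\,dx)$. The given convolution is dominated by the sum over $k\ge0$ of $C2^{-k}$ times these averages with $h=2^k/\lambda$.
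\end{proof}

The following is our main linear estimate. It is essential that $m_0$ does not depend on $m$.

\begin{proposition}\label{duh}
Put $w_{b,m}=\tau_+^b\ell^m$. There is $m_0=m_0(n)$ such that, for $0\le b<\frac{n-1}2$ and $m\ge0$,
\[
\|w_{b/2,m}\D F\|_{X\cap Z}\le C_{b,m}\bigl(\|w_{b,m+m_0}F\|_Y+\|w_{b/2,m}F\|_Z\bigr).
\]
\end{proposition}

\begin{proof}
Under translation by $(s,y)$, each weight changes by at most a fixed power of $2+s+|y|$. Convolution with a radial kernel $k\ge0$ has norm at most $\|k\|_{L^1}$ on $L^2$. The same holds for the norm $\sup_r[f](r)$, by Minkowski's inequality in $O\in SO(n)$ applied to $(k*f)(Ox)=\int k(y)f(O(x-y))\,dy$. Since $\|\cdot\|_X\le\|\cdot\|_Y$, Lemma~\ref{kernel} gives the estimate for $\D_\hi$.

For dyadic $T\ge2$ let $\Omega=\{T/2\le\tau_+<T\}$. Denote the source variables by $(s,y)$ and put $\rho=|y|$. Split $F=F_1+F_2+F_3$ according to whether $s+\rho$ lies in $[0,\sqrt T]$, $(\sqrt T,4T]$ or $(4T,\infty)$. We claim that
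\begin{equation}\label{block}
\|1_\Omega\D_\lo F\|_{X\cap Z}\lessapprox T^{-\frac{n-1}4}\|F_1\|_{L^1}+\|F_2\|_Y+\|F_3\|_Y .
\end{equation}
We shall repeatedly use the bound
\begin{equation}\label{flat}
\|1_\Omega\|_{X\cap Z}\lesssim T^{\frac{n+1}2}.
\end{equation}

\emph{The early source $F_1$.}
For $(t,x)\in\Omega$ and $s+\rho\le\sqrt T$ with $s\le t$, the values of $\tau_+$ and $\Sigma$ at $(t-s,x-y)$ are comparable to those at $(t,x)$. Lemma~\ref{kernel} gives
\[
|\D_\lo F_1|\lesssim T^{-\frac{n-1}2}\bigl(|t-r|+\sqrt T\bigr)^{-\frac{n+1}2}\|F_1\|_{L^1}\quad\text{on }\Omega .
\]
The $X\cap Z$ norm of the right side over $\Omega$ is $O(T^{-\frac{n-1}4}\|F_1\|_{L^1})$.

\emph{The distant source $F_3$.}
Only $s\le t\le T$ matters. Then $\rho\ge3T$ and $|x-y|-(t-s)\ge\rho/2$. The kernel is $O(\rho^{-n})$ and the weight of $Y$ is comparable to $\rho$. By Cauchy--Schwarz, $|\D_\lo F_3|\lesssim T^{-\frac{n+1}2}\|F_3\|_Y$ on $\Omega$. Now use \eqref{flat}.

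\emph{The $Z$ norm for $F_2$.}
We have $\int_0^\infty\jb\rho^{-1}\jb{s-\rho}^{-1}d\rho\lesssim\jb s^{-1}\log(e+s)$. By Lemma~\ref{trace} and Cauchy--Schwarz,
\[
\jb r^{\frac{n-1}2}[\D_\lo F_2(t)]\lesssim\Bigl(\int_0^t\frac{\log(e+s)}{\jb{t-s}\jb s}\,ds\Bigr)^{\frac12}\|F_2\|_Y\lessapprox\jb t^{-\frac12}\|F_2\|_Y .
\]
This suffices if $r\le4t$. If $r>4t$, then $\jb r\approx T$, and we split the source at $\rho=r/2$. For $\rho>r/2$ the integral in $\rho$ above is $O(T^{-1})$, so the same argument yields $T^{-1/2}$ in place of $\jb t^{-1/2}$. For $\rho\le r/2$ the kernel is $O(T^{-n})$, and we use \eqref{L1} and \eqref{flat}.

\emph{The $X$ norm for $F_2$.}
The kernel $\sum_{\lambda<1/T}E_\lambda$ is $O(T^{-n})$, so \eqref{L1} and \eqref{flat} apply again. There remain $O(\log T)$ frequencies $\lambda$. By \eqref{symbol},
\[
\widehat E_\lambda=A_0\cos t|\xi|+\sum_{j=1}^nA_j\,i\xi_j\frac{\sin t|\xi|}{|\xi|},\qquad
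A_0=a_++a_-,\quad A_j=(a_+-a_-)\frac{\xi_j}{|\xi|}.
\]
Multiply each $A_j$ by a smooth function of $\lambda^2t$ equal to $1$ on $[0,\infty)$ and $0$ on $(-\infty,-1]$. Its spatial kernel can then be written as $\int_\R e^{i\eta t}\alpha_j(\eta,x)\,d\eta$, where
\[
|\alpha_j(\eta,x)|\lesssim\lambda^{-2}\jb{\lambda^{-2}\eta}^{-2}\,\lambda^n\jb{\lambda x}^{-n-1}.
\]
Let $U_\eta$ be the forward solution of $\Box U_\eta=e^{-i\eta t}F_2$. With $\partial_0=\partial_t$, we obtain
\[
\D_\lambda F_2(t)=\sum_{j=0}^n\int_\R e^{i\eta t}\,\alpha_j(\eta,\cdot)*\partial_jU_\eta(t)\,d\eta .
\]
Lemma~\ref{avg} and Proposition~\ref{wave} give $\|1_\Omega\D_\lambda F_2\|_X\lessapprox\|F_2\|_Y$. This proves \eqref{block}.

Finally, normalize $\|w_{b,m+m_0}F\|_Y=1$. Then
\[
\|F_2\|_Y+\|F_3\|_Y\lesssim T^{-\frac b2}(\log T)^{-m-m_0}.
\]
Applying \eqref{L1} to dyadic pieces and using $b<\frac{n-1}2$, we also get
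\[
\|F_1\|_{L^1}\lesssim T^{\frac{n-1}4-\frac b2}(\log T)^{\frac12-m-m_0}.
\]
Thus $\|1_\Omega w_{b/2,m}\D_\lo F\|_{X\cap Z}\le C_{b,m}(\log T)^{C(n)-m_0}$. This is summable over dyadic $T$ when $m_0=C(n)+2$.
\end{proof}

We close with the estimate used for the nonlinear term. It is a special case of known composition theorems \cite{Kat}, and a short proof is given in Appendix~\ref{appB}.

\begin{lemma}\label{comp}
Let $2\le n\le4$ and $p\ge\frac32$. For real $f\in H^{7/4}(\mathbb S^{n-1})$,
\[
\|f\|_{L^\infty}\lesssim\|f\|_{H^{7/4}},\qquad \||f|^p\|_{H^{7/4}}\lesssim\|f\|_{H^{7/4}}^p .
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

We treat two cases together: either $p\ge1+\frac2n$ and $b=0$, or $p$ and $b$ are as in Theorem~\ref{thm3}. In both cases
\begin{equation}\label{arith}
\bigl(\jb r^{\frac{n-1}2}\tau_+^{\frac{1+b}2}\bigr)^{-(p-1)}\le\jb r^{-1}\tau_+^{-\frac b2}.
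\end{equation}
In the first case this follows from $\jb r\le\tau_+$. In the second, the number $\kappa=1-\frac{(n-1)(p-1)}2$ is positive and satisfies $\kappa-\frac{(1+b)(p-1)}2=-\frac b2$, so \eqref{arith} follows from $\jb r^\kappa\le\tau_+^\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Increase $m$ so that $m(p-1)\ge m_0$, and put $w=w_{b/2,m}$. Let $\Lambda=(1-\Delta_{\mathbb S^{n-1}})^{7/8}$. It is the identity on radial functions. It commutes with $\D$, because $\D$ commutes with rotations. Define
\[
\mathcal B=\{v\text{ real}:\ \|w\Lambda v\|_{X\cap Z}\le\delta\},
\]
with $v$ required to be radial if $n\ge5$. By lower semicontinuity, $\mathcal B$ is complete for the distance $\|w(v-\tilde v)\|_{X\cap Z}$.

Let $u^0$ be the linear solution. Take a smooth $\chi(t)$ that vanishes near $0$ and equals $1$ for $t\ge1$. Then
\[
u^0_t=\partial_t((1-\chi)u^0)+\D G,\qquad G=(\partial_t^2-\Delta-\Delta\partial_t)(\chi u^0).
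\]
The first term and $G$ are supported in $t\le1$. They are Schwartz functions of $x$, uniformly in $t$, and depend continuously on the data in the Schwartz topology. By Proposition~\ref{duh}, $\|w\Lambda u^0_t\|_{X\cap Z}\le C_0\varepsilon$ for a suitable $N=N(n)$.

Let $v\in\mathcal B$. We have $|v|\lesssim[\Lambda v]$ and $[\Lambda|v|^p]\lesssim[\Lambda v]^p$. For $n\le4$ this is Lemma~\ref{comp}, since $p\ge\frac32$; for radial functions it is trivial. By \eqref{arith},
\[
[\Lambda v]^{p-1}\le\delta^{p-1}\ell^{-m_0}\jb r^{-1}\tau_+^{-b/2}.
\]
Comparing the weights of $X$ and $Y$, we find
\[
\|w_{b,m+m_0}\Lambda|v|^p\|_Y+\|w\Lambda|v|^p\|_Z\lesssim\delta^{p-1}\|w\Lambda v\|_{X\cap Z}.
\]
Proposition~\ref{duh} gives $\|w\Lambda\D|v|^p\|_{X\cap Z}\lesssim\delta^p$. For $v,\tilde v\in\mathcal B$ we have the pointwise bound
\[
\bigl||v|^p-|\tilde v|^p\bigr|\lesssim\delta^{p-1}\ell^{-m_0}\jb r^{-1}\tau_+^{-b/2}|v-\tilde v|,
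\]
and in the same way
\[
\|w\D(|v|^p-|\tilde v|^p)\|_{X\cap Z}\lesssim\delta^{p-1}\|w(v-\tilde v)\|_{X\cap Z}.
\]
Take $\delta=2C_0\varepsilon$ with $\varepsilon$ small. The right side of \eqref{int} is then a contraction of $\mathcal B$. Its fixed point is bounded, so by uniqueness it is the solution, and $T_*=\infty$. Moreover,
\begin{equation}\label{result}
\|\tau_+^{b/2}v\|_X\lesssim\varepsilon,\qquad |v|\lesssim\varepsilon\,\jb r^{-\frac{n-1}2}\tau_+^{-\frac{1+b}2}\ell^{-m}.
\end{equation}
The case $b=0$ is the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Throughout this section the data are as in Theorem~\ref{thm2}, supported in $r\le r_0$ with $r_0\ge1$, and we suppose that $T_*=\infty$. Constants may depend on the solution. With a view to Theorem~\ref{thm3}, we assume only that
\begin{equation}\label{prange}
p'=\frac p{p-1}>\max\Bigl\{2,\frac{n+1}2\Bigr\}.
\end{equation}
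Put $F=|v|^p$ and
\[
M(R)=1+\iint_{t\le R,\ r\le R}F,\qquad \beta=\limsup_{R\to\infty}\frac{\log M(R)}{\log R}\ge0.
\]
We shall bound $\beta$ from both sides. If $\phi$ is smooth, vanishes for large $t$ and decays rapidly in $x$, then
\begin{equation}\label{weak}
\iint F\phi+\int\bigl(u_1\phi(0)-u_0\phi_t(0)\bigr)dx=\iint(u\,\Box\phi-v\Delta\phi).
\end{equation}
Fix a smooth nonincreasing $\chi_0$, equal to $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Let $\chi=\chi_0^k$ with an integer $k\ge2p'$, so that $|\chi'|+|\chi''|\lesssim\chi^{1/p}$. The first lemma is the standard test function bound; compare \cite{DE17,DF}.

\begin{lemma}\label{cube}
We have $M(R)\lesssim R^{n+1-p'}$ for $R\ge1$.
\end{lemma}

\begin{proof}
Take $\phi=\chi(t/R)\chi(r/R)$ with $R>2r_0$, and substitute $u=u_0+\int_0^tv\,ds$ in \eqref{weak}. The terms containing $u_0$ vanish. Since $\int_t^\infty\chi(s/R)\,ds\le R\chi(t/R)$, we have $|\int_t^\inf\!ty\Box\phi\,ds|+|\Delta\phi|\lesssim R^{-1}\phi^{1/p}$. Young's inequality gives
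\[
\iint F\phi+\int u_1\le\frac12\iint F\phi+CR^{n+1-p'},
\]
and we recall that $\int u_1>0$.
\end{proof}

We next use positive solutions of $\Box\psi=0$ as test functions, following \cite{YZ,ISW}. For $n=3$ take
\[
\psi=\frac{\operatorname{sech}(r-t-1)-\operatorname{sech}(r+t+1)}r
=\frac{2\sinh r\,\sinh(t+1)}{r\cosh(r-t-1)\cosh(r+t+1)},
\]
so that $\psi\approx\jb r^{-1}e^{-|r-t|}$. For $n=2$, integrate this function in $x_3$. For $n\ge4$ take the function of \cite{YZ},
\[
\psi=\int_{\mathbb S^{n-1}}e^{x\cdot\omega-t}\,d\omega\approx\jb r^{-\frac{n-1}2}e^{r-t}.
\]
In every case $|\Delta\psi|=|\psi_{tt}|\lesssim\psi$ on $t\ge0$.

Set $\tilde\psi=\psi$ if $n\le3$, and $\tilde\psi=\chi(\frac{r-t}2)\psi$ if $n\ge4$. Then
\begin{equation}\label{psi}
\tilde\psi\lesssim
\begin{cases}
\tau_+^{-\frac{n-1}2}e^{-|t-r|/2},&n\ge3,\\
\tau_+^{-\frac12}\tau_-^{-\frac12}e^{-(r-t)_+/4},&n=2.
\end{cases}
\end{equation}
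The second bound follows from $\psi\lesssim\int_r^\infty\jb\rho^{-1/2}(\rho-r)^{-1/2}e^{-|\rho-t|}d\rho$.

Equation \eqref{eq} has infinite speed of propagation, so the cutoff used for $n\ge4$ must be justified. If $n\ge4$, call $a\in(\frac12,1)$ \emph{admissible} if
\begin{equation}\label{adm}
\sup_{t\le T}\|v(t)\|_{L^2(r\ge t+T^a)}=O(T^{-j})\quad\text{as }T\to\infty,\text{ for every }j.
\end{equation}
If $n\le3$, call every $a\in(\frac12,1)$ admissible.

\begin{lemma}\label{test}
Let $a$ be admissible, let $T$ be large, and set $R=T^a$ and $\Psi=\tilde\psi(t/R,x/R)$. If $M(L)\lesssim L^{\beta_1}$ for $L\ge1$, then
\begin{equation}\label{low}
M(R)\lesssim\frac{\log T}T\max_{L\in\{R,T\}}L^{\frac{\beta_1}p}(R/L)^{\frac{n-1}2}(L^nR)^{\frac1{p'}}.
\end{equation}
If $n\ge3$, then also
\begin{equation}\label{up}
M(R)\lesssim1+\iint_{t\le T/2}F\Psi\lesssim(RT)^{\frac{n+1}2}T^{-p'}.
\end{equation}
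\end{lemma}

\begin{proof}
Use \eqref{weak} with $\phi=\eta\Psi$, where $\eta=\chi(t/T)$. The data term tends to $\psi(0,0)\int u_1>0$ as $T\to\infty$.

If $n\ge4$, the terms containing derivatives of the cutoff in $\tilde\psi$ are supported in $\{t\le T,\ R\le r-t\le2R\}$. They are $o(1)$ by \eqref{adm}, since $u=\int_0^tv\,ds$ there. Apart from these terms,
\[
\Box\phi=2\partial_t(\eta'\Psi)-\eta''\Psi,\qquad |\Delta\phi|\lesssim R^{-2}\eta\Psi\le T^{-1}\eta\Psi .
\]
Integrate the first part of $\Box\phi$ by parts, and substitute $u=u_0+\int_0^tv\,ds$ in the second. The contribution of $u_0$ is $O(T^{-1})$. We obtain
\begin{equation}\label{key}
1+\iint F\eta\Psi\lesssim\frac1T\iint|v|\eta^{1/p}\Psi+\iint_{t\le T}|v|\Theta,
\end{equation}
where $\Theta(x)=T^{-2}\int_{T/2}^T\Psi\,dt$. The left side is $\gtrsim M(R)$, since $\Psi\gtrsim1$ for $t,r\le R\le T/2$.

By \eqref{psi}, $\Theta\lesssim T^{-1}(R/T)^de^{-r/4T}$, where $d=\frac{n+1}2$ if $n\ge3$ and $d=1$ if $n=2$. H\"older's inequality on dyadic regions gives
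\begin{equation}\label{tail}
\iint_{t\le T}|v|\Theta\lesssim T^{-1}(R/T)^d\,T^{\frac{\beta_1}p+\frac{n+1}{p'}}.
\end{equation}
Since $d\ge\frac{n-1}2+\frac1{p'}$, this is bounded by the term $L=T$ in \eqref{low}.

For the other term of \eqref{key}, divide $\{t\le T\}$ into the region $\max(t,r)\le L=R$ and the regions $L/2<\max(t,r)\le L$ with $L=2R,4R,\dots$. By \eqref{psi} and $p'>2$, on each of them
\[
\|\Psi\|_{L^{p'}}\lesssim(R/L)^{\frac{n-1}2}(L^nR)^{\frac1{p'}}e^{-L/16T},\qquad \|v\|_{L^p}\lesssim L^{\frac{\beta_1}p}.
\]
Summing proves \eqref{low}.

For $n\ge3$, \eqref{psi} gives $\iint_{t\le T}\Psi\lesssim(RT)^{\frac{n+1}2}$. Apply Young's inequality to the first term on the right of \eqref{key}. For the second, use \eqref{tail} with $\beta_1=n+1-p'$, as Lemma~\ref{cube} permits. This proves \eqref{up}.
\end{proof}

The next proof uses an exponentially weighted energy, as is customary for damped waves \cite{TY}. No smallness is available, and \eqref{up} takes its place.

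\begin{lemma}\label{ext}
Every $a\in(\frac12,1)$ is admissible.
\end{lemma}

\begin{proof}
Let $n\ge4$, so that $u$ is radial. Put
\[
I(t)=\int_{t+r_0}^\infty|v(t,r)|^p\,dr,\qquad \gamma=\frac2{2p'-1}<1.
\]
By H\"older's inequality,
\begin{equation}\label{hold}
\int_L^\infty|v|^p\,dr\lesssim\|v\|_{L^2(r\ge L)}^p\qquad(L\ge1).
\end{equation}
In particular, $I$ is locally bounded.

\emph{Step 1: a weighted energy estimate.}
Let $0<\lambda\le1$ and $L\ge1$, and define
\[
\sigma=r-t-r_0,\quad \zeta=\min(\sigma_+,1),\quad \nu=\frac{p+1}{p-1},\quad \mu(\sigma)=\zeta^\nu e^{\lambda\min(\sigma,L)}.
\]
Put $g=\mu v$ and $\mathcal E=\frac12\int\mu^2|\partial u|^2dx$. Then $\mathcal E(0)=0$ and
\[
\mathcal E'+\|\nabla g\|_{L^2}^2+\int\mu\mu'\bigl(v^2+|\nabla u|^2+2vu_r\bigr)dx=\int(\mu')^2v^2dx+\int\mu^2vF\,dx.
\]
The third term is nonnegative. We have $(\mu')^2\le2\lambda^2\mu^2+C\zeta^{2\nu-2}1_{\{0<\sigma<1\}}$. Moreover,
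\[
\zeta^{2\nu-2}v^2\le\zeta^{2\nu}|v|^{p+1}+1,
\]
as one sees by distinguishing whether $\zeta^2|v|^{p-1}$ exceeds $1$. Thus
\[
\mathcal E'+\|\nabla g\|_{L^2}^2\le4\lambda^2\mathcal E+C\int|v|^{p-1}g^2dx+C\jb t^{n-1}.
\]
H\"older's inequality in $r$ and \eqref{strauss} give
\[
\int|v|^{p-1}g^2dx\lesssim I^{\frac1{p'}}\|g\|_{L^2}^{2-\frac1{p'}}\|\nabla g\|_{L^2}^{\frac1{p'}}.
\]
By Young's inequality, $\mathcal E'\le(4\lambda^2+CI^\gamma)\mathcal E+C\jb t^{n-1}$, uniformly in $\lambda$ and $L$.

Apply Gronwall's inequality and let $L\to\infty$. For $r_0+1\le S\le T$, the choice $\lambda=S/4T$ yields
\begin{equation}\label{gauss}
\sup_{t\le T}\|v(t)\|_{L^2(r\ge t+S)}^2\lesssim T^n\exp\Bigl(-\frac{S^2}{4T}+C\int_0^TI^\gamma dt\Bigr).
\end{equation}

\emph{Step 2: iteration.}
For $a\in(\frac12,1]$, consider the statement
\[
(P_a)\qquad \int_{T/4}^{T/2}I(t)\,dt\lesssim T^{a+1-p'}\quad\text{for large }T.
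\]
The integral is at most a constant times $\sum L^{1-n}M(L)$, summed over dyadic $L\ge T/4$. Hence $(P_1)$ holds, by Lemma~\ref{cube} and $p'>2$.

Suppose that $(P_a)$ holds. Since $\gamma(p'-\frac12)=1$, H\"older's inequality on dyadic time intervals gives $\int_0^TI^\gamma\lesssim T^{\gamma(a-1/2)}$. Put $\tilde a=\frac12+\frac12(a-\frac12)$ and $S=T^{\tilde a}$. Then $S^2/T=T^{a-1/2}$. Since $\gamma<1$, \eqref{gauss} shows that $\tilde a$ is admissible.

We may therefore use \eqref{up} with $R=T^{\tilde a}$. On $\{T/4\le t\le T/2,\ t\le r\le t+R\}$ we have $r^{n-1}\Psi\approx(RT)^{\frac{n-1}2}$. It follows that
\[
\int_{T/4}^{T/2}\int_t^{t+R}|v|^p\,dr\,dt\lesssim RT^{1-p'}.
\]
The part $r\ge t+R$ is smaller than any power of $T$, by \eqref{adm} and \eqref{hold}. So $(P_{\tilde a})$ holds.

Starting from $a=1$, we obtain admissible exponents tending to $\frac12$. Any number in $(\frac12,1)$ larger than an admissible one is also admissible.
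\end{proof}

\begin{proposition}\label{beta}
Under \eqref{prange},
\begin{equation}\label{betalow}
\beta\ge\frac{n-1}2+\frac{2p'-n-2}{p'-2}.
\end{equation}
If $n\ge3$, then also $\beta\le\frac{n-1}2-(2p'-n-2)$.
\end{proposition}

\begin{proof}
In \eqref{low} and \eqref{up}, take logarithms, divide by $\log R$ and let $R\to\infty$. Then let $\beta_1\downarrow\beta$ and $a\downarrow\frac12$, which Lemma~\ref{ext} allows. From \eqref{up} we get $\beta\le\frac32(n+1)-2p'$, which is the upper bound. From \eqref{low} we get
\[
\beta\le-2+\max\Bigl\{\frac\beta p+\frac{n+1}{p'},\ \frac{2\beta}p-\frac{n-1}2+\frac{2n+1}{p'}\Bigr\}.
\]
The first alternative means $\beta\le n+1-2p'<0$, which is impossible. The second means $(p'-2)\beta\ge\frac{n+3}2p'-2n-1$, which is \eqref{betalow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The condition $p<1+\frac2n$ means $2p'>n+2$, and it implies \eqref{prange}. Suppose that $T_*=\infty$. If $n\ge3$, the two bounds of Proposition~\ref{beta} contradict each other. If $n=2$, then \eqref{betalow} gives $\beta\ge\frac52$, whereas Lemma~\ref{cube} gives $\beta\le3-p'<1$.
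\end{proof}

\section{Proof of Theorem~\ref{thm3}}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The bound \eqref{decay} is contained in \eqref{result}. For its optimality, note that \eqref{prange} holds and that $\frac{2p'-n-2}{p'-2}=-b$. Proposition~\ref{beta} therefore gives
\[
\beta\ge\frac{n-1}2-b>0.
\]
Suppose that \eqref{decay} held with $b+2\delta$ in place of $b$, for some $\delta>0$. By \eqref{arith},
\[
|v|^{p-1}\lesssim\jb r^{-1}\tau_+^{-\frac b2-\delta(p-1)}.
\]
Together with the first bound in \eqref{result}, this gives $\|\tau_+^{b+\delta(p-1)}|v|^p\|_Y<\infty$. Applying \eqref{L1} to dyadic pieces, we find
\[
\beta\le\max\Bigl\{0,\frac{n-1}2-b-\delta(p-1)\Bigr\},
\]
a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{LE}}\label{appA}

Let $B_R=\{|x|\le R\}$. We first show that, for nonreal $z$ and all $R,R'>0$,
\begin{equation}\label{res}
\|1_{B_R}(z,\nabla)(-\Delta-z^2)^{-1}1_{B_{R'}}\|_{L^2\to L^2}\lesssim(RR')^{1/2}.
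\end{equation}
By scaling we may take $|z|=1$. Away from the unit sphere the multiplier is $O(|\xi|^{-1})$. This part obeys \eqref{res}, because the embedding $\dot H^{1/2}\subset L^{\frac{2n}{n-1}}$ and H\"older's inequality give $\|1_{B_R}|D|^{-1/2}\|_{L^2\to L^2}\lesssim R^{1/2}$.

The rest is a finite sum of multipliers $c(\xi)/(|\xi|^2-z^2)$, with $c\in C_c^\infty$ supported where some coordinate, say $\xi_1$, stays away from $0$. Write $\xi=(\xi_1,\xi')$ and $\kappa^2=z^2-|\xi'|^2$, so that $\kappa\notin\R$. Then
\[
\frac{c(\xi)}{|\xi|^2-z^2}=\frac{c(\xi)}{2\xi_1}\Bigl(\frac1{\xi_1-\kappa}+\frac1{\xi_1+\kappa}\Bigr).
\]
The inverse Fourier transform of this function in $\xi_1$ is bounded, uniformly in $\xi'$ and $z$. By Plancherel's theorem in $\xi'$, the operator maps $L^1_{x_1}L^2_{x'}$ to $L^\infty_{x_1}L^2_{x'}$. This proves \eqref{res}.

Suppose that $F$ is supported in $|x|\le R'$. Apply Plancherel's theorem in time to $e^{-\epsilon t}\partial U$ and let $\epsilon\downarrow0$. We get $\|\partial U\|_{L^2(\R\times B_R)}\lesssim(RR')^{1/2}\|F\|_{L^2}$. The energy identity then gives
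\[
\|\partial U(t)\|_{L^2}^2\le2\|F\|_{L^2}\|U_t\|_{L^2(\R\times B_{R'})}\lesssim R'\|F\|_{L^2}^2 .
\]
The lemma follows by summing over dyadic $1\le R,R'\lesssim T$. \qed

\section{Proof of Lemma~\ref{comp}}\label{appB}

The first bound is the Sobolev embedding. For the second, assume $\|f\|_{H^{7/4}}=1$. Let $f_j$, $j\ge1$, be the projection of $f$ onto spherical harmonics of degree at most $2^j$. The symbol $(c_j)$ denotes a sequence of bounded $\ell^2$ norm, which may change from line to line. The sphere has dimension at most $3$, so
\[
\|f_j\|_{L^\infty}+\|\nabla f_j\|_{L^4}\lesssim1,\qquad \|f-f_j\|_{L^2}\le c_j2^{-7j/4},\qquad \|f_j\|_{H^2}\le c_j2^{j/4}.
\]
Put $G_j(y)=(y^2+16^{-j})^{p/2}$. For bounded $y$, since $p\ge\frac32$,
\[
\bigl|G_j(y)-|y|^p\bigr|\lesssim4^{-j},\qquad |G_j'|\lesssim1,\qquad |G_j''|^2\lesssim(y^2+16^{-j})^{-1/2}.
\]
In particular, $H_j(y)=\int_0^y|G_j''|^2$ is $O(j)$. For a rotation vector field $\Gamma$, an integration by parts in the manner of Bourdaud~\cite{Bou} gives
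\[
\int|G_j''(f_j)|^2(\Gamma f_j)^4=-3\int H_j(f_j)(\Gamma f_j)^2\,\Gamma^2f_j\lesssim j2^{j/4}.
\]
The spherical Laplacian is a sum of squares of such fields. Hence
\[
\|G_j(f_j)\|_{H^2}\le c_j2^{j/4},\qquad \||f|^p-G_j(f_j)\|_{L^2}\le c_j2^{-7j/4}.
\]
The projection of $|f|^p$ onto degrees between $2^{j-1}$ and $2^j$ therefore has $L^2$ norm at most $c_j2^{-7j/4}$. Since $|f|^p$ is also bounded, $\||f|^p\|_{H^{7/4}}\lesssim1$. \qed

\end{document}
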